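\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\suc}{\mathrm{suc}}

\begin{document}

\title{Fourier analysers and near-deterministic Bell measurements\\ with unentangled photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bell measurements performed with one fixed passive interferometer, photon counters and unentangled single-photon ancillas, without feed-forward. We define a family of such measurements, the Fourier analysers, and compute them exactly. The one using $k$ ancillary photons, where $k$ is a multiple of $4$, always returns an answer, and this answer is wrong with probability $1/(k+4)$. So neither entangled ancillas nor feed-forward are needed for a near-deterministic Bell measurement in the minimum-error sense. We then prove that every scheme with $k$ single photons errs with probability at least $1/(8(k+2))$, which determines the optimal error up to a constant factor. If no error is tolerated, the same circuits raise the success probability with single-photon ancillas from the value $25/32$ of Ewert and van Loock to $403/512$. Whether this error-free probability can approach $1$ remains open.
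\end{abstract}

\section{Introduction}

A Bell measurement projects two qubits onto a basis of four maximally entangled states. When each qubit is a photon shared between two modes, the simplest available tools are passive interferometers and photon counters. With these tools a perfect Bell measurement is impossible \cite{LCS}. Without ancillary photons, the state can be identified with certainty at most half of the time \cite{CL}, and a balanced beam splitter achieves this \cite{BM,We}.

Two resources are known to bring this probability close to $1$. The first is feed-forward, where the circuit is modified according to earlier detections \cite{KLM}. The second is entanglement in the ancillas. With $k$ suitably entangled photons, $k+2$ being a power of $2$, the fixed circuit of Grice fails only with probability $1/(k+2)$ \cite{Gr}. Preparing these entangled states from single photons is itself probabilistic, so in practice the second resource relies on the first.

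\vskip .2cm
It is therefore natural to ask what can be done with neither of them. The question matters because Bell measurements are the basic step of teleportation, of entanglement swapping and of fusion-based quantum computation \cite{Ba}, and because fast switching is costly in optics. Ewert and van Loock showed that unentangled photons do help: they identify the Bell state with probability $3/4$ using $4$ photons, and $25/32$ using $12$ photons \cite{EvL}. An experiment based on their construction is reported in \cite{Bay}. Their schemes approaching probability $1$ require entangled ancillas again. Olivo and Grosshans obtained upper bounds for interferometers preserving polarisation and made a numerical search over small circuits \cite{OG}. Their bounds tend to $1$ with $k$, so they leave open the following problem:

\begin{center}
\emph{Can a fixed passive circuit, whose only ancillas are single photons,\\ perform a near-deterministic Bell measurement?}
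\end{center}

As for any discrimination problem, there are two versions. In the minimum-error version, the device always answers and should rarely be wrong. In the error-free version, which is the one studied in \cite{EvL,Gr,OG}, it is never wrong and should rarely abstain.

\vskip .2cm
In this paper, we settle the minimum-error version. Let $\varepsilon(k)$ be the infimum of the error probability over all fixed circuits using $k$ single photons and any number of empty modes. Our main result is
\begin{equation}\label{intro-main}
\frac{1}{8(k+2)}\ \leq\ \varepsilon(k)\ \leq\ \frac{1}{4\lfloor k/4\rfloor+4}\qquad\text{for all $k\geq0$}\,.
\end{equation}
So the answer is positive, and the optimal error is of order exactly $1/k$. To our knowledge, it was not known that $\varepsilon(k)$ tends to $0$.

The upper bound comes from explicit circuits. After a balanced beam splitter, only two Bell states remain to be separated, and each of them becomes a quadratic form in two modes. Such a form is a product of two orthogonal linear forms, so copies of it can be made from single photons with certainty. We place $n-1$ copies of one of the two forms next to the input. The resulting vector of the $n$-th tensor power of a symmetric square is fixed by the cyclic symmetriser for one Bell state and almost annihilated by it for the other. A Fourier interferometer measures this symmetriser, and it does so without destroying the information which identifies the other two Bell states.

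The lower bound holds for every interferometer. It compares the first two moments of some linear combinations of the photon counts, and shows that a typical outcome must reveal a little about one qubit alone.

We do not settle the error-free version. Our circuits give the success probabilities $151/192$ with $20$ photons and $403/512$ with $28$ photons, both above $25/32$, which is the best earlier value that we know of.

\vskip .2cm
Several ingredients come from earlier work. Our first nontrivial circuit is the $4$-photon scheme of \cite{EvL}, and the ancilla state that we repeat is theirs. Testing equality of states by symmetrisation goes back to \cite{BBD}, and its cyclic form is studied in \cite{KNY}. The vanishing of amplitudes in a Fourier interferometer is the suppression law of \cite{Ti}. In \cite{CDM}, a passive circuit tests one photon against many copies of a reference photon, with the same one-sided error as here. Exchanging failures for small errors was proposed, with entangled ancillas, in \cite{Fr}. Finally, our lower bound makes quantitative the moment criterion of van Loock and L\"utkenhaus \cite{vLL}, in the spirit of Ozawa's form of the Wigner--Araki--Yanase theorem \cite{Oz}.

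\paragraph{Some perspectives.} The two sides of (\ref{intro-main}) differ asymptotically by a factor $8$, and we do not know the true constant. The error-free version seems to need a new idea, since the error-free success probability of our family tends to $3/4$. We also work throughout with indistinguishable photons and lossless, number-resolving detectors. With losses, the best number of ancillas will be finite, and it would be useful to determine it.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Static schemes with single photons}\label{sec-def}

Inner products are antilinear in the first variable. For a vector $v$, we write $vv^*$ for the operator $\xi\mapsto\langle v,\xi\rangle v$.

\subsection{Definition of a static scheme}

\paragraph{Objects.} Let $E$ be a finite-dimensional Hilbert space, whose unit vectors are called modes. The states of $N$ photons are the unit vectors of the symmetric power $S^N(E)$. Given an orthonormal basis $z_1,\dots,z_M$ of $E$, we see them as homogeneous polynomials in $z_1,\dots,z_M$. The normalised monomials
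\[\frac{z^\nu}{\sqrt{\nu!}}=\prod_{i=1}^M\frac{z_i^{\nu_i}}{\sqrt{\nu_i!}}\]
form an orthonormal basis, and this inner product does not depend on the chosen basis of $E$. Multiplying polynomials in mutually orthogonal sets of modes is the same as taking their tensor product.

A unitary operator on $E$ extends to a unitary automorphism of the polynomial algebra. A Hermitian operator $H$ on $E$ extends to a derivation $\widehat H$, which is Hermitian on each $S^N(E)$.

The Bell states of $\CC^2\otimes\CC^2$ are
\[\phi^{\pm}=\frac{|00\rangle\pm|11\rangle}{\sqrt2}\,,\qquad \psi^{\pm}=\frac{|01\rangle\pm|10\rangle}{\sqrt2}\ .\]

\paragraph{Measurements.} A passive interferometer followed by photon counters is described by the orthonormal basis of $E$ formed by the modes which are sent to the counters. Every orthonormal basis can be obtained in this way.

\begin{defi}\label{def-scheme}
A static scheme $\cS$ with $k$ single photons consists of:
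\begin{itemize}
\item a space $E$ with an orthonormal family $a_0,a_1,b_0,b_1,c_1,\dots,c_k$, which need not span $E$;
\item an orthonormal basis $u_1,\dots,u_M$ of $E$, called the counting basis.
\end{itemize}
The two qubits are encoded, together with the ancillas, by the isometry
\[\iota\ :\ \CC^2\otimes\CC^2\to S^{k+2}(E)\,,\qquad |ij\rangle\mapsto a_i\,b_j\,c_1\cdots c_k\ .\]
The outcomes are the vectors $\nu\in\ZZ_{\geq0}^M$ with sum $k+2$. On the input $\xi$, the outcome $\nu$ has probability $|\langle e_\nu,\iota(\xi)\rangle|^2$, where $e_\nu=u^\nu/\sqrt{\nu!}$.
\end{defi}

Any passive preparation of the ancillas is included in the choice of the counting basis.

\subsection{Effects and error probabilities}

We set $m_\nu=\iota^*(e_\nu)$, so that $\nu$ has probability $|\langle m_\nu,\xi\rangle|^2$. We have
\begin{equation}\label{povm}
\sum_\nu m_\nu m_\nu^*=\Id\,,\qquad\text{and we set}\quad w_\nu=\tfrac14\|m_\nu\|^2\ .
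\end{equation}
The number $w_\nu$ is the probability of $\nu$ when the input is a uniformly random Bell state. Outcomes with $m_\nu=0$ never occur and are discarded. The effect of a set of outcomes is the sum of the corresponding operators $m_\nu m_\nu^*$.

\begin{defi}
The error probability of $\cS$, for the best decision rule, is
\[\err(\cS)=1-\frac14\sum_\nu\ \max_{\beta\in\{\phi^\pm,\psi^\pm\}}|\langle m_\nu,\beta\rangle|^2\ .\]
We denote by $\varepsilon(k)$ its infimum over all static schemes with $k$ single photons.

An outcome $\nu$ is conclusive if $m_\nu$ is proportional to a Bell state. The error-free success probability $\suc(\cS)$ is the sum of the $w_\nu$ over the conclusive outcomes.
\end{defi}

An additional photon can always be sent to a counter of its own, so $\varepsilon(k+1)\leq\varepsilon(k)$.

\section{The classical Bell analyser}\label{sec-clas}

We recall the analyser of \cite{BM,We}, which is the first stage of our circuits. A balanced beam splitter corresponds to the orthonormal modes
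\[x_0=\frac{a_0+b_0}{\sqrt2}\,,\qquad y_0=\frac{a_1+b_1}{\sqrt2}\,,\qquad x'_0=\frac{a_0-b_0}{\sqrt2}\,,\qquad y'_0=\frac{a_1-b_1}{\sqrt2}\ .\]
For a pair of orthogonal modes $x_s,y_s$, we introduce the two orthonormal vectors
\[f_s=\frac{x_s^2+y_s^2}{2}\,,\qquad g_s=\frac{x_s^2-y_s^2}{2}\ ,\]
and we define $f'_s,g'_s$ in the same way from primed modes. Substituting, we find that without ancillas the Bell states are encoded as follows:
\begin{equation}\label{bell-bs}
\begin{array}{ll}
\psi^-\mapsto\dfrac{x'_0y_0-x_0y'_0}{\sqrt2}\,,\qquad & \phi^+\mapsto\dfrac{f_0-f'_0}{\sqrt2}\,,\\[1em]
\psi^+\mapsto\dfrac{x_0y_0-x'_0y'_0}{\sqrt2}\,, & \phi^-\mapsto\dfrac{g_0-g'_0}{\sqrt2}\,.
\end{array}
\end{equation}

\begin{exa}
Take $x_0,y_0,x'_0,y'_0$ as the counting basis. The state $\psi^-$ is the only one with exactly one photon in the primed modes. Among the other three, $\psi^+$ is the only one with an odd number of photons in the modes $x_0,x'_0$. The states $\phi^+$ and $\phi^-$ give the same statistics. So $\suc=1/2$ and $\err=1/4$.
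\end{exa}

It remains to separate $f_0$ from $g_0$ while keeping these two counts readable. The reason why single photons suffice is the factorisation
\begin{equation}\label{factor}
f_s=\frac{x_s+\mathrm{i}y_s}{\sqrt2}\cdot\frac{x_s-\mathrm{i}y_s}{\sqrt2}\ .
\end{equation}
The two factors are orthogonal modes, so $f_s$ is a state of two unentangled single photons.

\section{The Fourier analysers}\label{sec-four}

Let $n\geq1$ and $\omega=e^{2\pi\mathrm{i}/n}$.

\subsection{One station}

A station consists of $2n$ orthonormal modes $x_s,y_s$, indexed by $s\in\ZZ/n\ZZ$, with the counting basis
\[\widetilde x_p=\frac1{\sqrt n}\sum_s\omega^{ps}x_s\,,\qquad \widetilde y_p=\frac1{\sqrt n}\sum_s\omega^{ps}y_s\,,\qquad p\in\ZZ/n\ZZ\ .\]
To a normalised monomial $e$ in the counting basis, with exponents $\lambda_p$ in $\widetilde x_p$ and $\mu_p$ in $\widetilde y_p$, we associate
\[X(e)=\sum_p\lambda_p\,,\qquad Y(e)=\sum_p\mu_p\,,\qquad P(e)=\sum_p p\,(\lambda_p+\mu_p)\ \in\ZZ/n\ZZ\ .\]
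The modes $\widetilde x_p$ and the modes $x_s$ span the same space. So $X$ is also the total degree in the $x_s$, and $Y$ is the total degree in the $y_s$.

The index $s=0$ receives the input and the other indices carry the ancillas. We set
\[R=\prod_{s\neq0}f_s\,,\qquad F=f_0R\,,\qquad G=g_0R\ .\]
These are unit vectors, and they involve only even values of $X$.

\begin{prop}\label{prop-station}
Let $e$ run over the normalised monomials of degree $2n$ in the counting basis.
\begin{enumerate}
\item If $P(e)\neq0$ then $\langle e,F\rangle=0$.
\item If $P(e)=0$ then $\displaystyle\langle e,G\rangle=\frac{X(e)-Y(e)}{2n}\,\langle e,F\rangle$.
\item For $j=0,\dots,n$, we have
\[\sum_{X(e)=2j}|\langle e,F\rangle|^2=\frac1{2^n}\binom nj\,,\qquad\text{and moreover}\qquad\sum_{P(e)=0}|\langle e,G\rangle|^2=\frac1n\ .\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $\tau$ be the unitary automorphism given by $x_s\mapsto x_{s+1}$ and $y_s\mapsto y_{s+1}$. It multiplies $\widetilde x_p$ and $\widetilde y_p$ by $\omega^{-p}$, so $\tau(e)=\omega^{-P(e)}e$. Therefore the idempotent
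\[\Pi=\frac1n\sum_{t\in\ZZ/n\ZZ}\tau^t\]
is the orthogonal projection onto the span of the monomials with $P(e)=0$.

\vskip .2cm
\textbf{1.} The vector $F=\prod_sf_s$ is fixed by $\tau$, so $\Pi(F)=F$.

\vskip .2cm
\textbf{2.} Let $D$ be the Hermitian derivation given by $D(x_s)=x_s$ and $D(y_s)=-y_s$. We have $D(e)=\bigl(X(e)-Y(e)\bigr)e$ and $D(f_s)=2g_s$. By the Leibniz rule,
\begin{equation}\label{key}
D(F)=2\sum_t g_t\prod_{s\neq t}f_s=2\sum_t\tau^t(G)=2n\,\Pi(G)\ .
\end{equation}
If $P(e)=0$ then $\langle e,G\rangle=\langle e,\Pi(G)\rangle=\frac1{2n}\langle D(e),F\rangle$, as required.

\vskip .2cm
\textbf{3.} Expanding the product gives
\[F=2^{-n/2}\sum_{I\subset\ZZ/n\ZZ}\ \prod_{s\in I}\frac{x_s^2}{\sqrt2}\ \prod_{s\notin I}\frac{y_s^2}{\sqrt2}\ .\]
The products in this sum are orthonormal, and the one indexed by $I$ has $X=2|I|$. This proves the first formula. Since $f_t$ and $g_t$ are orthogonal, the $n$ vectors $\tau^t(G)$ are orthonormal. So $\|\Pi(G)\|^2=1/n$, which is the second formula.
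\end{proof}

\subsection{Complete description}

\begin{defi}
The Fourier analyser $\cF_n$ consists of two stations, one with modes $x_s,y_s$ and one with modes $x'_s,y'_s$. The modes with $s=0$ are those of Section \ref{sec-clas}. The ancilla state is $RR'$, and the counting basis is the union of the counting bases of the two stations.
\end{defi}

Here $R',F',G'$ are the primed versions of $R,F,G$. By (\ref{factor}), $\cF_n$ is a static scheme with $k=4(n-1)$ single photons.

Each station receives $2n-2$ ancillary photons, and the two input photons are shared between them. So either both stations count $2n-1$ photons, or exactly one of them counts $2n$. In the second case, we call this station active, and $X$ and $P$ refer to it. For $j=0,\dots,n$, we set
\[v_j=\phi^++\frac{2j-n}{n}\,\phi^-\ .\]

\begin{thm}\label{thm-four}
$\ $
\begin{enumerate}
\item The outcomes of $\cF_n$ fall into the following classes, with the indicated effects.
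\[\begin{array}{l|l|c}
\text{class} & \text{effect} & \text{answer}\\ \hline
\rule{0pt}{1.2em}\text{no active station} & \psi^-(\psi^-)^* & \psi^-\\[0.3em]
X\ \text{odd} & \psi^+(\psi^+)^* & \psi^+\\[0.3em]
X\ \text{even},\ P\neq0 & \bigl(1-\frac1n\bigr)\,\phi^-(\phi^-)^* & \phi^-\\[0.3em]
X=2j,\ P=0 & 2^{-n}\binom nj\,v_jv_j^* & \phi^+
\end{array}\]
\item With the indicated answers, the states $\psi^-$, $\psi^+$ and $\phi^+$ are always identified correctly, and $\phi^-$ is identified correctly with probability $1-\frac1n$. We have
\[\err(\cF_n)=\frac1{4n}=\frac1{k+4}\ .\]
\end{enumerate}
\end{thm}
\begin{proof}
\textbf{1.} Multiplying (\ref{bell-bs}) by the ancilla state, we get
\[\begin{array}{ll}
\iota(\psi^-)=\dfrac{(x'_0y_0-x_0y'_0)RR'}{\sqrt2}\,,\qquad & \iota(\phi^+)=\dfrac{FR'-RF'}{\sqrt2}\,,\\[1em]
\iota(\psi^+)=\dfrac{(x_0y_0-x'_0y'_0)RR'}{\sqrt2}\,, & \iota(\phi^-)=\dfrac{GR'-RG'}{\sqrt2}\,.
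\end{array}\]
The state $\psi^-$ never produces an active station, and the other three always do. This gives the first line. The vectors $R$ and $R'$ involve only even values of $X$. So in the active station, $X$ is always odd for $\psi^+$ and always even for $\phi^\pm$. This gives the second line.

Now consider an outcome in which the unprimed station is active and $X$ is even. Write $e_\nu=ee'$, where $e$ and $e'$ are normalised monomials of the two stations. Its amplitudes vanish on $\psi^\pm$, and
\[\langle m_\nu,\phi^+\rangle=\tfrac1{\sqrt2}\langle e,F\rangle\langle e',R'\rangle\,,\qquad\langle m_\nu,\phi^-\rangle=\tfrac1{\sqrt2}\langle e,G\rangle\langle e',R'\rangle\ .\]
We apply Proposition \ref{prop-station}.

$\bullet$ If $P(e)\neq0$, then $m_\nu$ is proportional to $\phi^-$ by item 1.

$\bullet$ If $P(e)=0$ and $X(e)=2j$, then $Y(e)=2n-2j$, and $m_\nu$ is proportional to $v_j$ by item 2.

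\noindent We sum over $e'$ using $\|R'\|=1$, and then over $e$ using items 1 and 3. This gives one half of the effects in the last two lines. The outcomes in which the primed station is active give the other half in the same way.

\vskip .2cm
\textbf{2.} The probabilities of a correct answer are read from the table. Since $|2j-n|\leq n$, the indicated answer is a most likely Bell state for every outcome. So the rule is the best one for $\cF_n$, and its error probability is $\frac14\cdot\frac1n$.
\end{proof}

Together with the monotonicity of $\varepsilon$, the theorem gives the upper bound in (\ref{intro-main}).

\begin{rem}
The vector $v_j$ is proportional to $j\,|00\rangle+(n-j)\,|11\rangle$. So the parity of the two qubits is always measured exactly, and only the sign distinguishing $\phi^+$ from $\phi^-$ can be wrong.
\end{rem}

\begin{rem}
The proof works with any abelian group of order $n$ in place of $\ZZ/n\ZZ$, the function $P$ then taking its values in the dual group. For the group $(\ZZ/2\ZZ)^r$, each station is a network of balanced beam splitters, of the kind used in \cite{EvL,Gr}.
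\end{rem}

\subsection{The situation where no error is allowed}

The first three classes in Theorem \ref{thm-four} are conclusive. In the last one, $v_j$ is a Bell state exactly when $2j=n$.

\begin{coro}\label{coro-free}
For even $n$, we have
\[\suc(\cF_n)=\frac34+\frac14\Bigl(\frac1{2^n}\binom n{n/2}-\frac1n\Bigr)\ ,\]
and for odd $n$ we have $\suc(\cF_n)=\frac34-\frac1{4n}$. The maximum is attained at $n=8$, where
\[\suc(\cF_8)=\frac{403}{512}>\frac{25}{32}\ .\]
\end{coro}
\begin{proof}
The formulas are obtained by taking one quarter of the traces of the conclusive effects. For even $n$, set $t_n=2^{-n}\binom n{n/2}$. From $(n+2)t_{n+2}=(n+1)t_n$, we see that $nt_n$ is increasing and that
\[\suc(\cF_{n+2})-\suc(\cF_n)=\frac{2-nt_n}{4n(n+2)}\ .\]
Since $6t_6=\frac{15}8<2<\frac{35}{16}=8t_8$, the maximum over even $n$ is at $n=8$. There $t_8=\frac{35}{128}$, which gives the stated value. Odd values of $n$ give less than $3/4$.
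\end{proof}

\section{Optimality of the rate}\label{sec-low}

We now fix an arbitrary static scheme $\cS$ with $k$ single photons. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. To an outcome $\nu$ we associate the Bloch vector $r_\nu\in\mathbb{R}^3$ of the first qubit of $m_\nu$:
\[r_\nu^\ell=\frac{\langle m_\nu,(\sigma_\ell\otimes\Id)\,m_\nu\rangle}{\|m_\nu\|^2}\,,\qquad\ell=1,2,3\ .\]
It vanishes exactly when $m_\nu$ is maximally entangled. We will show that it cannot be too small on average.

\subsection{Moments of the photon counts}

Let $h_1,\dots,h_M$ be real numbers. We set
\[H=\sum_ih_i\,u_iu_i^*\,,\qquad\gamma=\sum_{t=1}^k\langle c_t,Hc_t\rangle\,,\qquad\Delta(\nu)=\sum_ih_i\nu_i-\gamma\ ,\]
so that $(\widehat H-\gamma)\,e_\nu=\Delta(\nu)\,e_\nu$. We denote by $H_a$ and $H_b$ the compressions of $H$ to the planes spanned by $a_0,a_1$ and by $b_0,b_1$, each identified with $\CC^2$.

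\begin{lem}\label{lem-moments}
$\ $
\begin{itemize}
\item[(i)] For $\ell=1,2,3$, we have $\displaystyle\sum_\nu w_\nu\,r^\ell_\nu\,\Delta(\nu)=\frac12\,\tr(\sigma_\ell H_a)$.
\item[(ii)] We have $\displaystyle\sum_\nu w_\nu\,\Delta(\nu)^2\ \leq\ \sum_{i=0}^1\bigl(\|Ha_i\|^2+\|Hb_i\|^2\bigr)+2\sum_{t=1}^k\|Hc_t\|^2$.
\end{itemize}
\end{lem}
\begin{proof}
Complete $a_0,a_1,b_0,b_1,c_1,\dots,c_k$ to an orthonormal basis $(z_s)$ of $E$, and set $H_{ts}=\langle z_t,Hz_s\rangle$. Fix $i,j\in\{0,1\}$ and write $Z=\iota(|ij\rangle)=\prod_{s\in I}z_s$, where $|I|=k+2$. The Leibniz rule gives
\begin{equation}\label{leib}
(\widehat H-\gamma)Z=\bigl(\langle a_i,Ha_i\rangle+\langle b_j,Hb_j\rangle\bigr)Z+\sum_{s\in I}\ \sum_{t\neq s}H_{ts}\,\frac{z_tZ}{z_s}\ .
\end{equation}
The monomials $z_tZ/z_s$ in the double sum are distinct from each other and from $Z$, since each one determines the missing mode $z_s$ and the added mode $z_t$. Their squared norm is $2$ if $t\in I$, and $1$ otherwise.

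\vskip .2cm
$(i)$ Such a monomial is orthogonal to the image of $\iota$ unless $\{z_s,z_t\}$ is $\{a_0,a_1\}$ or $\{b_0,b_1\}$. So (\ref{leib}) implies
\[\sum_\nu\Delta(\nu)\,m_\nu m_\nu^*=\iota^*(\widehat H-\gamma)\,\iota=H_a\otimes\Id+\Id\otimes H_b\ .\]
We multiply by $\frac14\,\sigma_\ell\otimes\Id$ and take the trace. The term with $H_b$ disappears because $\tr(\sigma_\ell)=0$, and we obtain $(i)$.

\vskip .2cm
$(ii)$ Using $(p+q)^2\leq2p^2+2q^2$ for the first term of (\ref{leib}), we find
\[\|(\widehat H-\gamma)Z\|^2\ \leq\ 2\sum_{s\in I}\sum_t|H_{ts}|^2\ =\ 2\|Ha_i\|^2+2\|Hb_j\|^2+2\sum_{t=1}^k\|Hc_t\|^2\ .\]
The average of the left hand side over the four choices of $(i,j)$ is $\sum_\nu w_\nu\Delta(\nu)^2$. The average of the right hand side is the bound in $(ii)$.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{thm-low}
For any static scheme $\cS$ with $k$ single photons, we have
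\[\sum_\nu w_\nu\,|r_\nu|^2\ \geq\ \frac1{2(k+2)}\qquad\text{and}\qquad\err(\cS)\ \geq\ \frac1{8(k+2)}\ .\]
\end{thm}
\begin{proof}
Let $\alpha_i\in\CC^2$ be the orthogonal projection of $u_i$ onto the plane spanned by $a_0,a_1$. As the $u_i$ form an orthonormal basis, we have $\sum_i\|\alpha_i\|^2=2$. For $\ell=1,2,3$, we choose
\[h_i^\ell=\frac{\langle\alpha_i,\sigma_\ell\,\alpha_i\rangle}{\|\alpha_i\|^2}\quad\text{if $\alpha_i\neq0$}\,,\qquad h_i^\ell=0\quad\text{otherwise}\,,\]
and we denote by $H^\ell$ and $\Delta^\ell$ the corresponding objects. The Bloch vector of a pure qubit state has length $1$, so $\sum_\ell(h_i^\ell)^2=1$ whenever $\alpha_i\neq0$.

We have $H^\ell_a=\sum_ih^\ell_i\,\alpha_i\alpha_i^*$, and thus $\tr(\sigma_\ell H_a^\ell)=\sum_i\|\alpha_i\|^2(h_i^\ell)^2$. Summing Lemma \ref{lem-moments}$(i)$ over $\ell$ gives
\begin{equation}\label{signal}
\sum_\nu w_\nu\sum_\ell r_\nu^\ell\,\Delta^\ell(\nu)=\frac12\sum_i\|\alpha_i\|^2=1\ .
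\end{equation}
For any mode $z$, we have $\sum_\ell\|H^\ell z\|^2=\sum_i|\langle u_i,z\rangle|^2\sum_\ell(h_i^\ell)^2\leq1$. Summing Lemma \ref{lem-moments}$(ii)$ over $\ell$ gives
\begin{equation}\label{noise}
\sum_\nu w_\nu\sum_\ell\Delta^\ell(\nu)^2\ \leq\ 4+2k\ .
\end{equation}
The first inequality of the theorem follows from (\ref{signal}), (\ref{noise}) and the Cauchy--Schwarz inequality.

By Lemma \ref{lem-fid}, any maximally entangled unit vector $\beta$ satisfies
\begin{equation}\label{fid}
\tfrac14\,|\langle m_\nu,\beta\rangle|^2\ \leq\ w_\nu\bigl(1-\tfrac14|r_\nu|^2\bigr)\ .
\end{equation}
Since $\sum_\nu w_\nu=1$ by (\ref{povm}), we get $\err(\cS)\geq\frac14\sum_\nu w_\nu|r_\nu|^2$, which proves the second inequality.
\end{proof}

This completes the proof of (\ref{intro-main}).

\subsection{Entanglement swapping}

Assume that each of the two measured qubits is in the state $\phi^+$ with a distant partner. After the measurement, a local unitary correction depending on the outcome is applied to the partners. The swapping fidelity is the fidelity of their final state with $\phi^+$, averaged over all the outcomes, none of them being rejected.

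\begin{coro}
If $k$ is a multiple of $4$, there is a static scheme with $k$ single photons whose swapping fidelity, with Pauli corrections, is $1-\frac1{k+4}$. No static scheme with $k$ single photons has a swapping fidelity above $1-\frac1{8(k+2)}$, whatever the local unitary corrections.
\end{coro}
\begin{proof}
The initial state is $\frac12\sum_{i,j}|ij\rangle\otimes|ij\rangle$, where the first factor is the measured pair. So the outcome $\nu$ has probability $w_\nu$ and leaves the partners in the state $\overline{m_\nu}/\|m_\nu\|$. The swapping fidelity is therefore $\frac14\sum_\nu|\langle m_\nu,\beta_\nu\rangle|^2$, where $\beta_\nu$ is a maximally entangled unit vector determined by the correction. Pauli corrections allow any Bell state as $\beta_\nu$, so the first claim follows from Theorem \ref{thm-four}. The second follows from (\ref{fid}) and Theorem \ref{thm-low}.
\end{proof}

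\appendix

\section{Bloch vectors and maximally entangled states}

We include the following standard estimate with its proof.

\begin{lem}\label{lem-fid}
Let $m\in\CC^2\otimes\CC^2$ be a unit vector whose first qubit has Bloch vector $r$. For any maximally entangled unit vector $\beta$, we have $|\langle m,\beta\rangle|^2\leq1-\frac14|r|^2$.
\end{lem}
\begin{proof}
The Schmidt decomposition of $m$ is $\sqrt{\lambda_+}\,p_+\otimes q_++\sqrt{\lambda_-}\,p_-\otimes q_-$, with $\lambda_\pm=\frac12(1\pm|r|)$. A product of two unit vectors has an inner product of modulus at most $1/\sqrt2$ with $\beta$. So
\[|\langle m,\beta\rangle|^2\ \leq\ \frac{\bigl(\sqrt{\lambda_+}+\sqrt{\lambda_-}\bigr)^2}2\ =\ \frac{1+\sqrt{1-|r|^2}}2\ \leq\ 1-\frac{|r|^2}4\ .\qedhere\]
\end{proof}

\section{Examples}

The table lists the values given by Theorem \ref{thm-four} and Corollary \ref{coro-free} for some small $n$.
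\[\begin{array}{c|c|c|l}
n & k & \err(\cF_n) & \quad\suc(\cF_n)\\ \hline
\rule{0pt}{1.2em}1 & 0 & 1/4 & 1/2\\
2 & 4 & 1/8 & 3/4\\
4 & 12 & 1/16 & 25/32=0.78125\\
6 & 20 & 1/24 & 151/192\approx0.78646\\
8 & 28 & 1/32 & 403/512\approx0.78711\\
10 & 36 & 1/40 & 4027/5120\approx0.78652
\end{array}\]
The first line is the classical analyser, and the next two reproduce the success probabilities of \cite{EvL}. Beyond $n=8$, the error-free success probability decreases along even $n$, while the error probability keeps going to $0$. Indeed, the outcomes with $P=0$ and $2j\neq n$ are not conclusive, but for large $n$ almost all of their weight comes from $\phi^+$.

\begin{thebibliography}{99}

\bibitem{BBD} A. Barenco, A. Berthiaume, D. Deutsch, A. Ekert, R. Jozsa and C. Macchiavello, \emph{Stabilization of quantum computations by symmetrization}, SIAM J. Comput. 26 (1997), 1541--1557.

\bibitem{Ba} S. Bartolucci et al., \emph{Fusion-based quantum computation}, Nat. Commun. 14 (2023), 912.

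\bibitem{Bay} M. J. Bayerbach, S. E. D'Aurelio, P. van Loock and S. Barz, \emph{Bell-state measurement exceeding 50\% success probability with linear optics}, Sci. Adv. 9 (2023), eadf4080.

\bibitem{BM} S. L. Braunstein and A. Mann, \emph{Measurement of the Bell operator and quantum teleportation}, Phys. Rev. A 51 (1995), R1727.

\bibitem{CL} J. Calsamiglia and N. L\"utkenhaus, \emph{Maximum efficiency of a linear-optical Bell-state analyzer}, Appl. Phys. B 72 (2001), 67--71.

\bibitem{CDM} U. Chabaud, E. Diamanti, D. Markham, E. Kashefi and A. Joux, \emph{Optimal quantum-programmable projective measurement with linear optics}, Phys. Rev. A 98 (2018), 062318.

\bibitem{EvL} F. Ewert and P. van Loock, \emph{3/4-efficient Bell measurement with passive linear optics and unentangled ancillae}, Phys. Rev. Lett. 113 (2014), 140403.

\bibitem{Fr} J. D. Franson, M. M. Donegan, M. J. Fitch, B. C. Jacobs and T. B. Pittman, \emph{High-fidelity quantum logic operations using linear optical elements}, Phys. Rev. Lett. 89 (2002), 137901.

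\bibitem{Gr} W. P. Grice, \emph{Arbitrarily complete Bell-state measurement using only linear optical elements}, Phys. Rev. A 84 (2011), 042331.

\bibitem{KNY} M. Kada, H. Nishimura and T. Yamakami, \emph{The efficiency of quantum identity testing of multiple states}, J. Phys. A 41 (2008), 395309.

\bibitem{KLM} E. Knill, R. Laflamme and G. J. Milburn, \emph{A scheme for efficient quantum computation with linear optics}, Nature 409 (2001), 46--52.

\bibitem{vLL} P. van Loock and N. L\"utkenhaus, \emph{Simple criteria for the implementation of projective measurements with linear optics}, Phys. Rev. A 69 (2004), 012302.

\bibitem{LCS} N. L\"utkenhaus, J. Calsamiglia and K.-A. Suominen, \emph{Bell measurements for teleportation}, Phys. Rev. A 59 (1999), 3295--3300.

\bibitem{OG} A. Olivo and F. Grosshans, \emph{Ancilla-assisted linear optical Bell measurements and their optimality}, Phys. Rev. A 98 (2018), 042323.

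\bibitem{Oz} M. Ozawa, \emph{Conservation laws, uncertainty relations, and quantum limits of measurements}, Phys. Rev. Lett. 88 (2002), 050402.

\bibitem{Ti} M. C. Tichy, M. Tiersch, F. de Melo, F. Mintert and A. Buchleitner, \emph{Zero-transmission law for multiport beam splitters}, Phys. Rev. Lett. 104 (2010), 220405.

\bibitem{We} H. Weinfurter, \emph{Experimental Bell-state analysis}, Europhys. Lett. 25 (1994), 559--564.

\end{thebibliography}

\end{document}
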